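\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Ham}{\operatorname{Ham}}

\begin{document}

\title[Finite barriers for Lagrangian tori]{Finite barriers for Lagrangian tori, and the shape of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hind and Kerman proved that, for $1/2\le r<1\le s$, a Hamiltonian image of the product torus $L(r,s)$ in the polydisk $P(1,b)$ must meet a one-parameter family of product tori. We show that finitely many members of the family suffice, provided that their spacing is at most $s-r/2$, and that these may be replaced by arbitrary disjoint Hamiltonian images. For $r=1/2$ the spacing is optimal. The same argument gives new bounds on Lagrangian packings. On the flexible side, we show that $L(r,s)$ can be mapped into the ellipsoid $E(2,3)$ whenever $r<1$. This determines the width of the unbounded strip in the shape invariant of the ellipsoids for which it was unknown.
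\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Lagrangian submanifold of $\RR^{2n}$ and let $U\subset\RR^{2n}$ be open. Call a subset of $U$ a \emph{barrier} for $L$ if it meets every image of $L$, under a Hamiltonian diffeomorphism of $\RR^{2n}$, that lies in $U$. This paper is about how small a barrier can be.

In dimension two this is a matter of areas. Let $D(b)$ be the open disk of area $b$ and let $L(t)$ be the centered circle enclosing area $t$. Circles $L(t_0),\dots,L(t_n)$ with $s=t_0<\dots<t_n$ form a barrier for $L(s)$ in $D(b)$ exactly when $t_n\ge b-s$ and no gap $t_{i+1}-t_i$ exceeds $s$.

In dimension four, set $L(r,s)=L(r)\times L(s)$ and $P(a,b)=D(a)\times D(b)$. Hind and Kerman found a barrier of codimension one.

\begin{theorem}[{\cite[Theorem 1.3]{hk}}]\label{thm:hk}
If $1/2\le r<1\le s<b/2$, then $\bigcup_{t\in[s,b-s]}L(r,t)$ is a barrier for $L(r,s)$ in $P(1,b)$.
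\end{theorem}

They also showed that, when $b\le 2s$, any two Hamiltonian images of $L(r,s)$ in $P(1,b)$ intersect \cite[Corollary 2.10]{hk}. Hind and Zhang \cite[Section 1.2]{hz} have since proved that for $s\ge 2r$ the hypersurface $\bigcup_{t\ge s}L(r,t)$ meets every Lagrangian torus in $D(1)\times\RR^2$ with the area and Maslov classes of $L(r,s)$. The following definition covers both settings.

\begin{definition}\label{def:torus}
Let $1/2\le r<1\le s$. A Lagrangian torus $L\subset\RR^4$ is an \emph{$(r,s)$-torus} if either
\begin{enumerate}
\item[(a)] $L$ is a Hamiltonian image of $L(r,s)$, or
\item[(b)] $s\ge2r$, and $H_1(L;\ZZ)$ has a basis $e_1,e_2$ of classes of Maslov index $2$ with areas $r$ and $s$.
\end{enumerate}
In case (a), $e_1,e_2$ denotes the image of the standard basis.
\end{definition}

\subsection{Finite barriers}
Our main result replaces the hypersurface by finitely many tori, which need not be products.

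\begin{theorem}\label{main}
Suppose that $1/2\le r<1\le s$, and that $s=t_0<t_1<\dots<t_n$ satisfy
\begin{equation}\label{gaps}
t_n\ge b-s\qquad\text{and}\qquad t_{i+1}-t_i\le s-\frac r2\quad(0\le i<n).
\end{equation}
Let $K_0,\dots,K_n\subset P(1,b)$ be pairwise disjoint, with $K_i$ an $(r,t_i)$-torus. Then every $(r,s)$-torus in $P(1,b)$ intersects $K_0\cup\dots\cup K_n$.
\end{theorem}

Taking $K_i=L(r,t_i)$ gives Theorem \ref{thm:hk}, and the case $n=0$ gives the statement for $b\le2s$. Letting $b\to\infty$ we obtain the following strengthening of \cite[Corollary 1.8]{hk} and of the theorem of Hind and Zhang.

\begin{corollary}
Every $(r,s)$-torus in $D(1)\times\RR^2$ intersects one of the tori $L(r,\,s+i(s-r/2))$, $i=0,1,2,\dots$.
\end{corollary}

The bounds on $r$ and $s$ are already necessary for Theorem \ref{thm:hk}; see \cite[Section 1]{hk}. For $r=1/2$, condition \eqref{gaps} is necessary too.

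\begin{theorem}\label{sharp}
Let $1\le s<b$ and let $\mathcal T$ be a relatively closed subset of $(0,b)$. Then $\bigcup_{t\in\mathcal T}L(1/2,t)$ is a barrier for $L(1/2,s)$ in $P(1,b)$ if and only if $\mathcal T$ contains a sequence $s=t_0<\dots<t_n$ with $t_n\ge b-s$ and $t_{i+1}-t_i\le s-1/4$.
\end{theorem}

\subsection{Lagrangian packings}
Building on work of Mak and Smith \cite{ms}, Polterovich and Shelukhin \cite[Theorem C]{ps} bounded the number of disjoint images of $L(r,s)$, $r<s<b/2$, under Hamiltonian diffeomorphisms of a product of spheres of areas $2r$ and $b$. Their bound for $m\ge3$ images reads $ms\le b+(m-2)r$; see also \cite{bk}. It does not apply to Hamiltonian diffeomorphisms of $\RR^4$. For these we prove a bound with half the error term.

\begin{theorem}\label{pack}
If $P(1,b)$ contains $m\ge2$ pairwise disjoint $(r,s)$-tori, then
\[ms<b+(m-2)\frac r2.\]
\end{theorem}

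\begin{corollary}\label{cor:pack}
Let $\Lambda_1,\dots,\Lambda_k\subset D(b)$, $k\ge2$, be disjoint embedded circles, each enclosing area $s$. Suppose that $\mathfrak o=(k+1)s-b>0$ and $r\le s/2$. If $r\le 2\mathfrak o/(k-1)$, then $\bigcup_jL(r)\times\Lambda_j$ is a barrier for $L(r,s)$ in $P(2r,b)$. For $k=2$ the converse holds.
\end{corollary}

This answers Question 1.13 of \cite{hk} affirmatively. It also bears on Question 1.12 there, which concerns diffeomorphisms supported in $P(2r,b)$. For these, rigidity was known when $r<\mathfrak o/(k-1)$, and flexibility when $r>6\mathfrak o/k$ with $k$ even. The corollary doubles the first range when $k\ge5$. When $k=2$ and $r\le s/2$, it and its proof locate the threshold at $r=2\mathfrak o$.

\subsection{The shape of ellipsoids}
Let $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b<1\}$ with $a\le b$. Let $w(a,b)$ be the supremum of the $w$ such that every $L(r,s)$ with $r\le w$ and $s\ge r$ has a Hamiltonian image in $E(a,b)$. This is the width of the unbounded strip in the Hamiltonian shape invariant. It equals $a/3$ for $b=a$ and $a/2$ for $b\ge2a$ \cite{ho,hz}. For $a<b<2a$, Hind and Zhang \cite[Corollary 1.3]{hz} prove
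\[\frac{ab}{2a+b}\le w(a,b)\le\min\Bigl\{\frac a2,\frac b3\Bigr\}\]
and leave the value open. We show that the upper bound is attained.

\begin{theorem}\label{ell}
If $0<r<1$ and $s\ge r$, then $L(r,s)$ has a Hamiltonian image in $E(2,3)$. Consequently $w(a,b)=\min\{a/2,b/3\}$ for all $a\le b$.
\end{theorem}

The formula for the shape invariant of toric domains discussed in \cite[Section 1]{hk} would give the width $ab/(2a+b)$. It therefore fails whenever $a<b<2a$.

\begin{corollary}
Let $a\le b\le 2a$ and $s\ge2r$. Then $E(a,b)$ contains a Lagrangian torus with the area and Maslov classes of $L(r,s)$ if and only if $r<\min\{a/2,b/3\}$.
\end{corollary}

\begin{proof}
Existence follows from Theorem \ref{ell}. Conversely, $E(a,b)$ lies in $E(b,b)$ and in $E(a,2a)$. For $s\ge2r$ these contain such a torus only if $r<b/3$ and $r<a/2$, respectively, by \cite{ho} and \cite[Corollary 1.5]{hz}.
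\end{proof}

\begin{remark}
We do not determine the optimal spacing in \eqref{gaps} for $r>1/2$, whether Theorem \ref{pack} is sharp for $m\ge4$, or the Hamiltonian shape of a general ellipsoid in the range $r<s<2r$.
\end{remark}

\subsection{Methods}
We first place all the tori in one symplectic fibration. This construction is due to Dimitroglou Rizell, Goodman and Ivrii \cite{dgi} for one monotone torus. Versions for two tori appear in \cite{cd,hk1,hk}, and Section \ref{sec:fib} follows these works closely. We then depart from \cite{hk} and estimate the holonomy of the fibration with Lagrangian spectral invariants. The link between curvature, Hofer geometry and products of conjugacy classes comes from Polterovich \cite{po} and Entov \cite{en}. The constant $r/2$ comes from a theorem of Kislev and Shelukhin \cite{ks}. Section \ref{sec:sharp} uses the product Hamiltonians of \cite{ho,hm,hk}. Section \ref{sec:ell} uses the Liouville flow in the complement of a curve, an idea of Biran \cite{bi}; see also \cite{op}.

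\section{The proof of Theorem \ref{main} modulo two propositions}

Fix $r\in[1/2,1)$. Write $S^2(a)$ for the sphere of area $a$, and set
\[X=S^2(2r)\times S^2(b),\qquad S_\infty=\{\infty\}\times S^2(b),\qquad T_\infty=S^2(2r)\times\{\infty\}.\]
Then $P(1,b)\subset P(2r,b)=X\smallsetminus(S_\infty\cup T_\infty)$. Let $S=[S_\infty]$ and $F=[T_\infty]$. We denote symplectic area by $\omega$ and Maslov index by $\mu$. An \emph{equator} of a sphere is an embedded circle that bisects its area.

By a \emph{fibration} we mean a smooth fiber bundle $p\colon X\to S^2$ whose fibers are symplectic spheres in the class $F$. A Lagrangian torus $L$ is \emph{fibered} if $p|_L$ is a bundle over an embedded circle whose fibers are equators in the fibers of $p$. If $D$ is one of the two closed disks bounded by $p(L)$, choose a section $\xi$ over $D$ with boundary on $L$ and set
\[\sigma(D)=\omega(\xi)-\frac r2\,(\mu(\xi)-2).\]
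Two such sections differ in homology by a combination of hemispheres of a fiber. These have area $r$ and Maslov index $2$, so $\sigma(D)$ is well defined. If $D'$ is the other disk, then sections over $D$ and $D'$ with the same boundary glue to a class $S+kF$. Hence
\begin{equation}\label{compl}
\sigma(D)+\sigma(D')=b.
\end{equation}

\begin{proposition}\label{prop:fib}
Let $L_1,\dots,L_m\subset P(1,b)$ be pairwise disjoint, with $L_j$ an $(r,s_j)$-torus. There is a fibration $p$ with the following properties.
\begin{enumerate}
\item $T_\infty$ is a fiber and every $L_j$ is fibered.
\item The circles $p(L_j)$ are pairwise disjoint and miss the point $p(T_\infty)$.
\item The disk $A_j$ bounded by $p(L_j)$ that does not contain $p(T_\infty)$ satisfies $\sigma(A_j)=s_j$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:ineq}
Let $p$ be a fibration and let $D_1,\dots,D_m\subset S^2$, $m\ge2$, be pairwise disjoint closed disks, each bounded by the projection of a fibered torus. Then
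\[\sum_{i=1}^m\sigma(D_i)<b+(m-2)\frac r2.\]
\end{proposition}

Any two of the disks $A_j$ are nested or disjoint, since they all miss $p(T_\infty)$. Proposition \ref{prop:ineq} and \eqref{compl} give the following rules for distinct indices $i,j,k$.
\begin{enumerate}
\item[(R1)] If $A_i\subset A_j$, then $s_i<s_j$.
\item[(R2)] If $A_i$ and $A_j$ are disjoint, then $s_i+s_j<b$.
\item[(R3)] If $A_i$ and $A_j$ are disjoint and both lie in $A_k$, then $s_i+s_j-r/2<s_k$.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}
Suppose that an $(r,s)$-torus $L\subset P(1,b)$ misses every $K_i$. Apply Proposition \ref{prop:fib} to $L,K_0,\dots,K_n$. We get disks $A,A_0,\dots,A_n$ with $\sigma(A)=s$ and $\sigma(A_i)=t_i$.

We show, by downward induction on $i$, that $A_i$ contains $A$ and $A_0,\dots,A_{i-1}$. Let $B$ be one of these disks, so that $s\le\sigma(B)\le t_i$. By (R1), $A_i$ is not contained in $B$. Suppose that $A_i$ and $B$ are disjoint. If $i=n$, then (R2) gives $s+t_n<b$. If $i<n$, then both disks lie in $A_{i+1}$ and (R3) gives $t_{i+1}-t_i>s-r/2$. Each conclusion contradicts \eqref{gaps}, so $B\subset A_i$.

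For $i=0$ we obtain $A\subset A_0$. Since $\sigma(A)=\sigma(A_0)$, this contradicts (R1). \qed

\subsection{Proof of Theorem \ref{pack}}
By (R1), the $m$ disks given by Proposition \ref{prop:fib} are pairwise disjoint. Now apply Proposition \ref{prop:ineq}. \qed

\medskip
Rescaling so that $2r=1$ and taking $m=k+1$ gives the first assertion of Corollary \ref{cor:pack}.

\section{The proof of Proposition \ref{prop:fib}}\label{sec:fib}

\subsection{Almost complex structures}
Choose disjoint Weinstein neighborhoods
\[\UU_j=\{(\theta,\eta)\in\TT^2\times\RR^2\mid|\eta|\le\epsilon\}\subset P(1,b),\qquad\omega=\textstyle\sum_id\eta_i\wedge d\theta_i,\]
of the $L_j$, in which $\TT^2=\RR^2/\ZZ^2$ and the $\theta_i$-circle represents $e_i$. Choose a disk $N\subset S^2(2r)$ around $\infty$, of area greater than $2r-1$, such that $N\times S^2(b)$ misses them. Let $\rho$ be a positive function, constant near $0$, with $\rho(t)=t$ for $t\ge\epsilon/2$. For $\tau\ge0$ let $J_\tau$ be a compatible almost complex structure with
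\[J_\tau\,\partial_{\theta_i}=-e^{-\tau}\rho(e^\tau|\eta|)\,\partial_{\eta_i}\quad\text{on each }\UU_j.\]
We take $J_\tau$ to be independent of $\tau$ elsewhere, and split on $N\times S^2(b)$ and near $T_\infty$.

As $\tau\to\infty$, spheres in a fixed class converge to buildings \cite{behwz}. The \emph{top level} curves of a building are holomorphic for the limit structure $J_\infty$ on $X\smallsetminus\bigcup L_j$, and their ends are asymptotic to geodesics of the flat tori $L_j$. The other curves lie in symplectizations or, at the \emph{bottom level}, in the $T^*L_j$. The components form a tree. We ignore constant components. Two facts will be used throughout.

\begin{enumerate}
\item[(J1)] The spheres $S_\infty$ and $T_\infty$ are holomorphic and have square zero, so every curve has nonnegative intersection number with them. Hence $F$ has no nodal representative, and for finite $\tau$ the spheres in the class $F$ are the fibers of a fibration \cite{gr}. A curve that meets $S_\infty$ without covering it projects onto $N$, and so has area greater than $2r-1$.
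\item[(J2)] A simple top level curve with $e\ge1$ punctures has index $\mu+e-2$ \cite[Section 3]{dgi}. Such a curve leaves the $\UU_j$, so it is regular for a generic $J_\infty$, which we now fix. Then $\mu\ge2-e$. By the Riemann--Hurwitz formula this also holds for multiple covers. Since $\mu$ is even, planes have $\mu\ge2$.
\end{enumerate}

The classes of Maslov index $2$ in $H_2(\RR^4,L_j)$ have areas
\begin{equation}\label{areas}
r+k(s_j-r),\qquad k\in\ZZ.
\end{equation}
As $s_j\ge1$, the only one with area in $[r,1)$ is the class $\beta_j$ with boundary $e_1$.

\begin{lemma}\label{lem:min}
A $J_\infty$-holomorphic plane of Maslov index $2$ that misses $S_\infty\cup T_\infty$ has area at least $r$.
\end{lemma}

\begin{proof}
In case (b) of Definition \ref{def:torus}, every positive number in \eqref{areas} is at least $r$. In case (a) we use a result of Hind and Opshtein \cite[Lemma 3.7]{ho}, in the form given in \cite[Corollary 3.6]{hk}. It states that if $L$ is a Hamiltonian image of $L(r,s)$ with $r\le s$, and an almost complex structure on $\RR^4\smallsetminus L$ is cylindrical near $L$ as above and standard at infinity, then its planes of index $1$ have area at least $r$. Our plane avoids a neighborhood of $S_\infty\cup T_\infty$ and of the other tori. So $J_\infty$ can be changed there to a structure of this kind.
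\end{proof}

\subsection{Broken fibers}

\begin{lemma}\label{lem:two}
The top level of a genus zero building in the class $F$ is either a single sphere, or a pair of planes in the classes $\beta_j$ and $F-\beta_j$ for some $j$.
\end{lemma}

\begin{proof}
Cutting the building at a node would split $F$ into two nonzero classes with nonnegative coefficients, by (J1). So there are no nodes. Suppose that the building is broken, and let $e_v$ be the number of punctures of the component $v$. Then $\sum_v(2-e_v)=2$. Below the top level $e_v\ge2$, because flat tori have no contractible closed geodesics. By (J2),
\[4=\sum_{v\text{ top}}\mu(v)\ge\sum_{v\text{ top}}(2-e_v)+\#\{\text{planes}\}\ge2+\#\{\text{planes}\}.\]
The tree has at least two leaves, and these are planes. So it is a chain, its two planes have Maslov index $2$, and any top level cylinders have Maslov index $0$.

No curve meets $T_\infty$ and exactly one meets $S_\infty$. By (J1) the other top level curves have total area less than $1$. By Lemma \ref{lem:min} they include only one of the planes. Its area lies in $[r,1)$, so its class is some $\beta_j$. Gluing it to an adjacent top level cylinder would give a class in \eqref{areas} with area in $(r,1)$. Hence there are no such cylinders.
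\end{proof}

Let $\MM^0_j$ and $\MM_j^\infty$ be the moduli spaces of $J_\infty$-holomorphic planes in the classes $\beta_j$ and $F-\beta_j$. We call these planes, and the $J_\infty$-holomorphic spheres in the class $F$, \emph{leaves}.

\begin{lemma}\label{lem:leaves}
The leaves are embedded and partition $X\smallsetminus\bigcup L_j$. Each geodesic $\{\theta_2=c\}\subset L_j$ is the asymptote of exactly one plane in $\MM_j^0$ and one in $\MM_j^\infty$. Each of these two families sweeps out an embedded copy of $\CC\times S^1$.
\end{lemma}

\begin{proof}
Both moduli spaces are nonempty, by Lemma \ref{lem:two} applied to $J_\tau$-spheres through a point of $L_j$. They are compact. Indeed, a limit of planes from one space can be capped off with a plane from the other and a cylinder in $L_j$, and the proof of Lemma \ref{lem:two} applies to the result. Both spaces have dimension one, so the planes fill a set of measure zero. Every other point lies on a spherical leaf, again by Lemma \ref{lem:two}.

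Spherical leaves are embedded and pairwise disjoint. For such a leaf $T$ we have $T\cdot\beta_j+T\cdot(F-\beta_j)=0$, so $T$ misses all the planes. Let $x$ lie on a plane $u$. Spherical leaves through points converging to $x$ subconverge to a building with a plane $u'$ through $x$. Any plane other than $u'$ through $x$ would meet these spheres, by positivity of intersections. So $u=u'$, and no other plane contains $x$. As a simple limit of embedded curves, $u$ is embedded.

Finally, a compact moduli space of pairwise disjoint embedded planes of index $1$, with simply covered ends, maps diffeomorphically onto the circle of asymptotic geodesics and sweeps out an embedded $\CC\times S^1$. This is proved in \cite[Section 5]{dgi}, from automatic transversality \cite{we} and the asymptotic behavior of the planes.
\end{proof}

\subsection{The fibration}
We straighten the planes as in \cite[Proposition 5.16]{dgi}. Near $L_j$, the two planes asymptotic to $\{\theta_2=c\}$ are graphs
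\[\theta_2=c+f(c,\theta_1,\eta_1),\qquad\eta_2=\eta_1\,g(c,\theta_1,\eta_1)\]
over $\eta_1>0$ and $\eta_1<0$. By exponential convergence at the punctures, $f$ and $g$ tend uniformly to zero as $\eta_1\to0$, as do their derivatives along $\partial_c$, $\partial_{\theta_1}$ and $\eta_1\partial_{\eta_1}$. Multiply $f$ and $g$ by $\chi(\eta_1/\delta)$, where $\chi$ vanishes near $0$ and equals $1$ outside $[-1,1]$. For small $\delta$ the new graphs are symplectic, since $d\eta_2\wedge d\theta_2$ restricts to a small multiple of $d\eta_1\wedge d\theta_1$. They are disjoint, since $c\mapsto\theta_2$ remains a diffeomorphism.

The modified planes join along the geodesics to form symplectic spheres in the class $F$. These foliate pairwise disjoint hypersurfaces $Y_j\supset L_j$, and near $L_j$ they are the annuli $\{\theta_2=c,\ \eta_2=0\}$. Modify $J_\infty$ near the $L_j$ to a compatible structure $J'$ on $X$ that makes them holomorphic. As in (J1), the $J'$-spheres in the class $F$ are the fibers of a fibration $p$. It has properties (1) and (2) of Proposition \ref{prop:fib}, and $Y_j=p^{-1}(p(L_j))$.

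\subsection{Completion of the proof of Proposition \ref{prop:fib}}
It remains to prove (3). Fix $j$ and drop it from the notation. Let $T_0$ be the fiber over an interior point of $A$, and let $\beta'\in H_2(P(2r,b),L)$ have boundary $e_2$. A class $\xi\in H_2(X,L)$ with $\xi\cdot T_\infty=0$ has the form $kF+l\beta+n\beta'$. It satisfies
\[\xi\cdot T_0=n(\beta'\cdot T_0),\qquad\omega(\xi)-\frac r2(\mu(\xi)-2)=r+n(s-r).\]
A section over $A$ has $\xi\cdot T_0=1$, so $n=\beta'\cdot T_0=\pm1$. Thus $\sigma(A)$ is $s$ or $2r-s$, and it is the area of every class with
\begin{equation}\label{class}
\mu(\xi)=2,\qquad\xi\cdot T_0=1,\qquad\xi\cdot T_\infty=0.
\end{equation}
It suffices to represent such a class by a holomorphic plane. If the plane meets $S_\infty$, its area exceeds $2r-1\ge2r-s$ by (J1). Otherwise its area is at least $r>2r-s$ by Lemma \ref{lem:min}. In both cases $\sigma(A)=s$.

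As in \cite[Section 4]{hk}, we obtain the plane from curves of high degree.

\medskip
\noindent{\bf Step 1.} Choose the $J_\tau$ anew, for the single torus $L$. Take $\UU$ so small that it misses $T_0$ and $Y\cap\UU=\{\eta_2=0\}$. Require $T_0$ and the fibers in $Y$ to be holomorphic, and take the structure generic elsewhere. The halves of the fibers in $Y$ are automatically regular \cite{we}, so the results above apply. The planar leaves are these halves, and spherical leaves fill both sides of $Y$. Such a sphere is homologous in $X\smallsetminus L$ to $T_0$ or to $T_\infty$, according to its side.

Fix $2d+1$ generic points $(\theta^i,\eta^i)$ of $T^*L$, with distinct $\theta_2$-coordinates. For a sequence $\tau\to\infty$ there are $J_\tau$-spheres $C_\tau$ in the class $S+dF$ through the points $(\theta^i,e^{-\tau}\eta^i)$. They subconverge to a building whose bottom level passes through the chosen points.

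Call a top level curve \emph{vertical} if it covers a leaf. Vertical curves have $\mu\ge2$ and area at least $r$. A nonvertical curve with zero intersection number with $T_0$, or with $T_\infty$, misses the corresponding side of $Y$. It cannot miss both sides, since a holomorphic curve inside $Y$ is tangent to the fibers. The building has intersection number one with each of $T_0$ and $T_\infty$. So it has either one nonvertical curve $u$, or two, $u_0$ and $u_\infty$, lying on the side of $T_0$ and of $T_\infty$ respectively.

\medskip
\noindent{\bf Step 2.} Call an end \emph{parallel} if its geodesic represents a multiple of $e_1$. A \emph{cluster} is a connected component of the part of the building below the top level. We record three facts.

\smallskip
(i) \emph{If all ends of a cluster are parallel, then they lie on one geodesic $\{\theta_2=c\}$, and any constraint point on the cluster has $\theta_2=c$.}

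The map $h=(\theta_2,\eta_2)\colon\UU\to S^1\times\RR$ has holomorphic fibers for every $\tau$. By positivity of intersections it is open or constant on any connected holomorphic curve. For small $\delta$ and large $\tau$, the cluster corresponds to a component $\Sigma$ of $C_\tau\cap\{|\eta|\le\delta\}$. The set $h(\partial\Sigma)$ lies in arbitrarily small disks around the points $(c,0)$ given by the ends. The complement of these disks is connected and unbounded, and it contains no boundary point of the compact set $h(\Sigma)$. So $h(\Sigma)$ lies in the disks, and hence in one of them.

\smallskip
(ii) \emph{A nonvertical curve with a parallel end meets both sides of $Y$.}

Near the puncture, $h$ is open and tends to a point $(c,0)$. If $\eta_2$ did not change sign, we would have, say, $\eta_2>0$ on a small punctured disk and $\eta_2\ge\delta>0$ on its boundary. Its image would then be open and closed in the strip $\{0<\eta_2<\delta\}$, and so contain it. This is impossible, as $\theta_2$ stays near $c$.

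\smallskip
(iii) \emph{A cluster with $e$ ends contains at most $e-1$ constraint points.}

A simple sphere in $T^*L$ with $a$ punctures has index $2a-2$. It is regular by \cite[Theorem 1]{we}, since a translation in $\theta$ gives a nonzero normal deformation, which bounds the number of critical points by the normal Chern number. So a bottom level curve with $a$ punctures contains at most $a-1$ generic points. Every curve $v$ of the cluster has $a_v\ge1$ positive punctures, and $\sum_v(a_v-1)\le e-1$ because the cluster is a tree.

\medskip
\noindent{\bf Step 3.} Suppose that there is just one nonvertical curve $u$. Each cluster has at most one end on $u$, its other ends are parallel, and its ends sum to zero in $H_1(L)$. So all ends are parallel. By (i), the constraint points lie on $2d+1$ different components of the complement of $u$ in the building.

Say that $k$ of these components are attached to $u$ at a puncture. Each of them contains a vertical curve, and so has area at least $r$. The others are closed cycles, of area at least $2r$. By Stokes' theorem, each end of $u$ contributes at least $\epsilon$ to the area of $u\cap\UU$. Hence
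\[b+2rd\ge\epsilon k+rk+2r(2d+1-k),\]
and so $b\ge(2d+2)\min\{\epsilon,r\}$. This is false for large $d$.

\medskip
\noindent{\bf Step 4.} For large $d$ we therefore have two nonvertical curves $u_0$ and $u_\infty$. Their classes have nonzero $\beta'$-coefficient, so they have ends. By (ii), none of these ends is parallel. A cluster with one nonparallel end has at least two, so it joins $u_0$ to $u_\infty$. A tree contains only one such cluster. Thus $u_0$ and $u_\infty$ are planes, and every top level curve has $\mu\ge2$.

Let $n_{\rm top}$ be the number of top level curves. Summing (iii) over the clusters of the tree gives $2d+1\le n_{\rm top}-1$. The total Maslov index is $4d+4$, so every top level curve has $\mu=2$. The plane $u_0$ therefore satisfies \eqref{class}. \qed

\section{The proof of Proposition \ref{prop:ineq}}

\subsection{Spectral invariants}
Let $M=S^2(2r)$ and let $E\subset M$ be an equator. Let $\mathcal G$ be the universal cover of $\Ham(M)$. Hamiltonians on $M$ are normalized to have mean zero. For $f\in\mathcal G$, let $\|f\|_+$ be the infimum of $\int_0^1\max H_t\,dt$ over the Hamiltonians generating $f$. This quantity is subadditive and invariant under conjugation.

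The spectral invariant $\ell\colon\mathcal G\to\RR$ of the fundamental class of $E$ has the following properties.
\begin{enumerate}
\item[(S1)] $\ell(fg)\le\ell(f)+\ell(g)$.
\item[(S2)] $\ell(f)\le\|f\|_+$.
\item[(S3)] If $f$ is generated by $H$ and $H_t|_E=c(t)$, then $\ell(f)=\int_0^1c(t)\,dt$.
\item[(S4)] For each equator $E'$ and each $\delta>0$ there is $h\in\mathcal G$ with $h(E)=E'$ and $\ell(h)+\ell(h^{-1})\le r/2+\delta$.
\end{enumerate}
The first three are due to Leclercq and Zapolsky \cite{lz}. Property (S4) is \cite[Theorem G]{ks} for $\RR P^1\subset\CC P^1$, where the bound is a quarter of the total area. In (S4) the equators are unoriented. These properties hold for either sign convention for Hamiltonian vector fields, since a reflection preserving $E$ exchanges the two.

Following \cite{ep}, set $\zeta(f)=\lim_{k\to\infty}\ell(f^k)/k$. By (S1) the limit exists, is invariant under conjugation, and satisfies $\zeta(f)\ge-\ell(f^{-1})$. Since $(gf)^k$ is a product of $k$ conjugates of $g$ with $f^k$, we also have
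\begin{equation}\label{lip}
\zeta(gf)\le\|g\|_++\zeta(f).
\end{equation}

Say that $f$ \emph{has action $c$} if it is generated by a Hamiltonian that is constant, at each time, on some fixed equator $E'$, with $\int_0^1H_t|_{E'}\,dt=c$. Then the conjugates of $f$ have action $c$, its inverse has action $-c$, and $\zeta(f)=c$ by (S3).

\begin{lemma}\label{lem:defect}
If $f_1,\dots,f_n$ have actions $c_1,\dots,c_n$, then
\[\zeta(f_1\cdots f_n)\ge\sum_ic_i-(n-1)\frac r2.\]
\end{lemma}

\begin{proof}
Let $E_i$ be the equator associated with $f_i$. After conjugating the product we may assume that $E_1=E$, so that $\ell(f_1^{-1})=-c_1$. For $i\ge2$ choose $h$ as in (S4) with $h(E)=E_i$. Then $\ell(h^{-1}f_i^{-1}h)=-c_i$ by (S3), and so $\ell(f_i^{-1})\le-c_i+r/2+\delta$ by (S1). Now use $\zeta(f_1\cdots f_n)\ge-\sum_i\ell(f_i^{-1})$ and let $\delta\to0$.
\end{proof}

\subsection{Holonomy}
Since $X$ has even intersection form, $p$ is trivial as a bundle with structure group $\Ham(M)\simeq SO(3)$. In a trivialization $X=M\times S^2$ we have
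\[\omega=\omega_M+d\mathcal H+\nu.\]
Here $\mathcal H$ is a $1$-form on $S^2$ with values in the normalized functions on $M$, and $\nu$ is a $2$-form on $S^2$. The form $\nu$ is the fiber integral of $\omega^2/4r$. So it does not depend on the trivialization, and $\int_{S^2}\nu=b$.

Parallel transport along a path $\gamma$ is generated by $\mathcal H(\dot\gamma)$ and defines an element of $\mathcal G$. A change of trivialization over a disk conjugates the holonomy around its boundary.

\begin{lemma}\label{lem:curv}
Let $\Delta$ be a smooth map from the closed disk to $S^2$ which is an orientation preserving embedding on the interior. The holonomy $g$ around its boundary satisfies $\|g^{-1}\|_+<\int_\Delta\nu$.
\end{lemma}

\begin{proof}
Use polar coordinates $(\varrho,t)\in[0,1]\times\RR/\ZZ$ and trivialize by radial parallel transport. Then $\mathcal H=H(\varrho,t,\cdot)\,dt$ with $H(0,t,\cdot)=0$. Writing $\nu=n\,d\varrho\wedge dt$, we find
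\[\omega^2=2(\partial_\varrho H+n)\,\omega_M\wedge d\varrho\wedge dt.\]
Thus $\partial_\varrho H+n>0$ in the interior, and $-H(1,t,\cdot)<\int_0^1n\,d\varrho$. Since $-H(1,1-t,\cdot)$ generates $g^{-1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:act}
If $D$ is bounded by the projection of a fibered torus $L$, then the holonomy around $\partial D$ has action $\sigma(D)-\int_D\nu$.
\end{lemma}

\begin{proof}
Because $L$ is orientable, it gives a loop $E_t$ of oriented equators. The stabilizer of an oriented equator in $\Ham(M)$ is connected, so $E_t=\psi_t(E)$ for a loop $\psi_t$ in $\Ham(M)$. A full rotation preserving $E$ generates $\pi_1(\Ham(M))$. Composing with it if necessary, we may assume that $\psi_t$ is contractible.

We can therefore change the trivialization over $D$ so that $L=E\times\partial D$. As $L$ is Lagrangian, the Hamiltonian along $\partial D$ is now constant on $E$ at each time. For $z\in E$, the section $\{z\}\times D$ has Maslov index $2$. So $\sigma(D)$ is its area, which is $\int_{\partial D}\mathcal H(z)+\int_D\nu$.
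\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:ineq}}
Let $\Sigma$ be the complement of the interiors of the $D_i$. Cut $\Sigma$ into a disk along arcs joining a base point to the circles $\partial D_i$. The inverse of the holonomy around this disk is, after reordering, a product $f_1\cdots f_m$ in which $f_i$ is conjugate to the holonomy around $\partial D_i$.

By Lemma \ref{lem:act}, $f_i$ has action $c_i=\sigma(D_i)-\int_{D_i}\nu$. By Lemma \ref{lem:curv}, $\|f_1\cdots f_m\|_+<\int_\Sigma\nu$. Lemma \ref{lem:defect} and \eqref{lip} now give
\[\sum_{i<m}c_i-(m-2)\frac r2\le\zeta(f_1\cdots f_{m-1})\le\|f_1\cdots f_m\|_++\zeta(f_m^{-1})<\int_\Sigma\nu-c_m.\]
Since $\int_{S^2}\nu=b$, this is the desired inequality. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

Write $y=\pi|z_2|^2$ and $\theta=\arg z_2/2\pi$. In this section $r>0$ is arbitrary.

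\begin{proposition}\label{prop:gap}
Suppose that $0<s-r/2<C<s\le t$ and $t+s<b$. Then a Hamiltonian diffeomorphism supported in $P(2r,b)$ displaces $L(r,s)$ from
\[L(r)\times\{y\le t\ \text{ or }\ y\ge t+C\}.\]
\end{proposition}

\begin{proof}
Identify $D(2r)$ with a round sphere minus a point, in such a way that $E=L(r)$ is one of three mutually orthogonal great circles $E,E',\Gamma$ which avoid that point. Let $K$ be a compactly supported Hamiltonian on $D(2r)$ whose time one map takes $E$ to $E'$. Let $\chi(y)$ equal $0$ for $y\le t$ and $1$ for $y\ge t+C$. The flow of $K(z_1)\chi(y)$ preserves $y$, and its time one map takes the set in the statement to
\begin{equation}\label{twisted}
(E\times\{y\le t\})\cup(E'\times\{y\ge t+C\}).
\end{equation}
It can be cut off near $y=b$, so it suffices to displace $L(r,s)$ from \eqref{twisted}.

Choose $\delta$ with $s-C<\delta<r/2$. Let $\Lambda$ be a circle enclosing area $s$ in the rectangle
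\[\{t<y<\min(t+C+\delta,b),\ 0<\theta<1\}.\]
Let $H(z_2)$ be a cutoff of $\pm\delta(\theta-1/2)$ whose flow translates $\Lambda$ by $y\mapsto y-\tau\delta$ for $0\le\tau\le1$. Then
\[\Lambda\subset\{y>t\},\qquad\phi_H^1(\Lambda)\subset\{y<t+C\},\qquad|H|\le\delta/2\ \text{ on }\Lambda.\]

The circles $E$ and $E'$ cut the sphere into four lunes of area $r/2$, and $\Gamma$ bisects each of them. Fix $c$ with $\delta/2<c<r/4$. In the interior of each lune, away from the missing point, embed a rectangle $[0,1]\times[-c,c]$ symplectically. Do this so that it meets $\Gamma$ exactly in $[0,1]\times\{0\}$, with the end $0$ towards $E$.

Let $\kappa\colon[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$, with $0\le\kappa'<2c/\delta$. Let $G(z_1)$ be a compactly supported function that equals $\kappa$ of the first coordinate on each rectangle and is locally constant near the rest of $\Gamma$. Then $G=0$ on $\Gamma\cap E$ and $G=1$ on $\Gamma\cap E'$. For times $|\tau|\le\delta/2$, the flow of $G$ keeps the points of $\Gamma$ in the rectangles inside them, and fixes the other points of $\Gamma$.

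The torus $\Gamma\times\Lambda$ is Hamiltonian isotopic to $L(r,s)$ in $P(2r,b)$. Its image under the time one map of $G(z_1)H(z_2)$ is
\[\bigl\{\bigl(\phi_G^{H(w)}(z),\,\phi_H^{G(z)}(w)\bigr)\bigm|z\in\Gamma,\ w\in\Lambda\bigr\}.\]
If the first coordinate lies on $E$, then $G(z)=0$ and the second lies in $\{y>t\}$. If the first lies on $E'$, then $G(z)=1$ and the second lies in $\{y<t+C\}$. So this torus misses \eqref{twisted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is Theorem \ref{main}. Suppose that $\mathcal T$ contains no sequence of the stated kind. If $s\notin\mathcal T$, then $L(1/2,s)$ itself misses the union. Otherwise, let $t$ be the supremum of the points of $\mathcal T$ that can be reached from $s$ by increasing steps of length at most $s-1/4$ within $\mathcal T$. As $\mathcal T$ is closed, $t$ can itself be reached, and so $t<b-s$. Moreover, $\mathcal T$ misses $(t,t+C)$ for some $C\in(s-1/4,s)$. Apply Proposition \ref{prop:gap} with $r=1/2$.
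\end{proof}

\begin{proof}[Proof of the converse in Corollary \ref{cor:pack}]
If $k=2$ and $r>2\mathfrak o$, choose $C$ with $s-r/2<C<b-2s$. After a Hamiltonian diffeomorphism of $D(b)$ we may assume that $\Lambda_1=L(s)$ and $\Lambda_2\subset\{y>s+C\}$. Apply Proposition \ref{prop:gap} with $t=s$.
\end{proof}

\section{Proof of Theorem \ref{ell}}\label{sec:ell}

Let $\lambda_0$ be the radial Liouville form on $\RR^4$. A Lagrangian isotopy in $\RR^4$ with constant area class extends to a Hamiltonian isotopy. We first use this to identify thin tubes around circles.

\begin{lemma}\label{lem:tube}
Let $\Phi$ be a symplectic embedding into $\RR^4$ of a neighborhood of $S^1\times\{0\}\times\{0\}$ in $T^*S^1\times\CC$. Suppose that $\lambda_0$ has integral zero over the image of this circle, and that the $S^1$-factor has Maslov index zero on the tori $\Phi(S^1\times\{u\}\times L(\rho))$. Then, for small $u,\rho>0$, these tori are Hamiltonian isotopic to $L(\rho,\rho+u)$.
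\end{lemma}

\begin{proof}
Any two embedded circles in $\RR^4$ are isotopic. If $\lambda_0$ has integral zero over both, we can keep the integral zero during the isotopy by replacing short arcs with thin helices. The homotopy class of a framing of the symplectic normal bundle is determined by the Maslov index. By the parametric neighborhood theorem for isotropic submanifolds, any two embeddings as in the statement are therefore joined, near the circle, by a path of such embeddings. So it suffices to treat one $\Phi$.

The function $\mathfrak m=\pi|z_2|^2-\pi|z_1|^2$ generates a circle action by elements of $SU(2)$. Let $\Phi$ be an equivariant chart around a free orbit in $\{\mathfrak m=0\}$, with $\mathfrak m$ as the cotangent coordinate. This $\Phi$ satisfies the hypotheses. For $u>0$ the quotient $\{\mathfrak m=u\}/S^1$ is a plane of infinite area. Both our torus and $L(\rho,\rho+u)$ are preimages of embedded circles enclosing area $\rho$ in this plane. An isotopy between these circles through circles of the same area lifts to the required isotopy.
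\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
The formula for $w(a,b)$ follows from the first assertion by scaling, together with the known upper bound. The torus $L(r,r)$ lies in $E(2,3)$, so assume that $s>r$. Fix $r<c<g<1$, and set
\[Q=\frac{\pi|z_1|^2}2+\frac{\pi|z_2|^2}3,\qquad W=\{Q\le g\}\subset E(2,3).\]

\noindent{\bf Step 1.} Let $\chi$ equal $1$ on $[0,g/3]$ and $0$ on $[2g/3,\infty)$. For small $\delta>0$ put
\[f=z_1^2+z_2^3-\delta\chi(Q),\qquad C=f^{-1}(0)\cap W.\]
Then $C$ is a smooth symplectic surface along which $\{\operatorname{Re}f,\operatorname{Im}f\}>0$, with the sign convention for which this holds for holomorphic submersions. In $\{Q<g/3\}$ it agrees with the affine elliptic curve $z_1^2+z_2^3=\delta$. For small $\delta$ this part contains a compact surface $\Sigma$ of genus one with one boundary circle.

On $W\smallsetminus C$ consider the Liouville form
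\[\lambda=\lambda_0-\frac c{2\pi}\,d\arg f,\]
with Liouville vector field $Z$. Near $\partial W$, the Hamiltonian flow of $Q$ multiplies $f$ by $e^{2\pi it}$. Hence $dQ(Z)=Q-c>0$ there. Near $C$ we have
\[d|f|^2(Z)=-\frac c\pi\{\operatorname{Re}f,\operatorname{Im}f\}+O(|f|)<0.\]
So the flow $\psi_\tau$ of $-Z$ is defined on $W\smallsetminus C$ for all $\tau\ge0$, and $\psi_\tau^*\lambda=e^{-\tau}\lambda$.

\medskip
\noindent{\bf Step 2.} Take two simple closed curves in the interior of $\Sigma$ that meet transversally once. A compactly supported symplectic flow that rotates an annulus around the second curve changes the integral of $\lambda_0$ over the first at a constant nonzero rate. This gives a smooth family of nonseparating simple closed curves $\gamma_u\subset\Sigma$, $u\in\RR$, with $\int_{\gamma_u}\lambda_0=u$. We may take them to be parallel circles in a Darboux annulus for small $|u|$.

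Identify a neighborhood of $\Sigma$ symplectically with the product of $\Sigma$ and a small disk, using the normal framing given by $df$. For small $\rho<r$ consider the tori $\gamma_u\times L(\rho)$. Their meridian has area $\rho$ and Maslov index $2$, and $f$ winds once along it. Their longitude has area $u$, and $f$ does not wind along it.

The longitude has Maslov index $0$. Indeed, along $\Sigma$ we have $dz_1\wedge dz_2=\varpi\wedge df$, where $\varpi$ extends to a nowhere vanishing holomorphic form on the closed elliptic curve. A nonseparating simple closed curve has rotation number zero with respect to $\varpi$.

\medskip
\noindent{\bf Step 3.} The flow $\psi_\tau$ preserves these Maslov indices and winding numbers, and it multiplies the periods of $\lambda$ by $e^{-\tau}$. On $\psi_\tau(\gamma_u\times L(\rho))$ the meridian and longitude therefore have areas
\[r(\tau)=c-e^{-\tau}(c-\rho)\qquad\text{and}\qquad e^{-\tau}u.\]
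Let $\kappa=(s-r)/r$ and $u(\tau)=\kappa e^\tau r(\tau)$, and define
\[L_\tau=\psi_\tau\bigl(\gamma_{u(\tau)}\times L(\rho)\bigr)\subset W.\]
The rescaled tori $\sqrt{r/r(\tau)}\,L_\tau$ have constant area class, so they are Hamiltonian isotopic. For small $\rho$, Lemma \ref{lem:tube} shows that $L_0$ is Hamiltonian isotopic to $L(\rho,\rho+\kappa\rho)$. Hence the rescaled tori are all Hamiltonian isotopic to $L(r,s)$.

Since $\rho<r<c$, there is a time $\tau$ with $r(\tau)=r$. At this time $L_\tau\subset E(2,3)$ is a Hamiltonian image of $L(r,s)$.
\end{proof}

\end{document}
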